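\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}

\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
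\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\hm}{\mathrm{Hom}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\quot}{/\!\!/}
\newcommand{\pib}{\pi_1^{\mathrm{b}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}

\title[Fundamental Groups of Real Character Varieties]{Fundamental Groups of Real Character Varieties of Closed Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma_g$ be a closed oriented surface of genus $g\geq 2$, and let $G$ be a connected real reductive group with maximal compact subgroup $K$. We determine the fundamental group of every connected component of the moduli space of representations of $\pi_1\Sigma_g$ in $G$. For simple $G$ it is trivial, $\Z^{2g}$, or $\pi_1\Sigma_g$, and we decide which. For the component of the trivial representation it is $\pi_1(K/[K,K])^{2g}$, as conjectured by Biswas, Lawton and Ramras.
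\end{abstract}

\maketitle

\section{Introduction}

Let $\bG$ be a connected reductive algebraic group defined over $\R$. By a {\it connected real reductive group} we mean the identity component $G$ of $\bG(\R)$. Connected compact groups and connected complex reductive groups are examples. Write $K$ for a maximal compact subgroup of $G$, and $DK$ for its derived subgroup. Let $\Sigma_g$ be a closed oriented surface of genus $g\geq 2$. The closed conjugation orbits in $\hm(\pi_1\Sigma_g,G)$ form a Hausdorff space $\fX_g(G)$, the {\it character variety}. A complex structure on $\Sigma_g$ identifies it with a moduli space of Higgs bundles.

Since the work of Goldman \cite{Go} and Hitchin \cite{H1,H2} it has been known that $\fX_g(G)$ can have components with no counterpart for compact or complex groups. Most later work on real groups concerns these components; see \cite{BCGGO}. Fundamental groups are known for special families. The components described in \cite{H1,H2,Got,Co} have explicit homotopy types, and \cite{BGG} computes homotopy groups of smooth twisted moduli spaces for $\mathrm{U}(p,q)$.

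A general study of $\pi_1$ was begun in \cite{LR}. Biswas and Lawton \cite{BL} settled the case of punctured surfaces for all $G$, and that of closed surfaces for the complex linear and unitary groups. Biswas, Lawton and Ramras \cite{BLR} treated the component of the trivial representation in $\fX_g(G)$ for all compact and complex $G$, and conjectured a formula for real $G$. Here we treat closed surfaces for all $G$ and all components.

Three notions enter the answer. First, suppose that $G$ is simple and Hermitian of tube type, of real rank $r$. The Toledo invariant of a representation is the value on its characteristic class of a homomorphism $\tau:\pi_1(K/DK)\to\Z$, normalized as in \cite{BGR} so that the Milnor--Wood inequality reads $|\tau|\leq r(2g-2)$. The {\it defect} of a component $C$ is
$$d(C)=r(2g-2)-|\tau(C)|.$$
Second, the {\it Cayley components} are those attached to magical $\fsl_2$-triples in \cite{BCGGO}. They include the Hitchin components and the maximal components in tube type. They contain no representation with relatively compact image, and for Hermitian groups they are all maximal.

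Third, for $p\geq2$, Collier \cite{Co} found components of the character variety of $\SO(p,p+1)$, labelled either by an integer $0\leq\ell\leq p(2g-2)$ or by Stiefel--Whitney classes $(w_1,w_2)$ with $w_1\neq0$. If $G$ has Lie algebra $\fso(p,p+1)$, a {\it Collier component} of $\fX_g(G)$ is one that maps to one of these.

Recall that $\pi_1(\Sym^d\Sigma_g)$ is trivial for $d=0$, is $\pi_1\Sigma_g$ for $d=1$, and is $\Z^{2g}$ for $d\geq2$.

\begin{alphatheorem}\label{thm:simple}
Suppose that the Lie algebra of $G$ is simple, and let $C$ be a connected component of $\fX_g(G)$. If $C$ is not a Collier component, then
$$\pi_1(C)\cong\begin{cases}
1&\text{if $G$ is not Hermitian,}\\
\Z^{2g}&\text{if $G$ is Hermitian, not of tube type,}\\
\pi_1(\Sym^{d(C)}\Sigma_g)&\text{if $G$ is Hermitian of tube type.}
\end{cases}$$
A Collier component with label $\ell$ has fundamental group $\pi_1(\Sym^{p(2g-2)-\ell}\Sigma_g)$ if $\ell>0$ or $p$ is odd. The other Collier components are simply connected.
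\end{alphatheorem}

For general $G$, a component $C$ maps to a component $C_i$ for each simple factor of the adjoint group. For the factors of tube type we write $\tau_i:\pi_1(K/DK)\to\Z$ for the Toledo homomorphism.

\begin{alphatheorem}\label{thm:reductive}
Suppose that no $C_i$ is a Cayley component. Let $I$ be the set of factors of tube type with $d(C_i)=1$. Then
$$\pi_1(C)\cong\left\{(\lambda,\gamma)\in\pi_1(K/DK)^{2g}\times(\pi_1\Sigma_g)^I\ :\ \tau_i(\lambda)=[\gamma_i]\text{ for all }i\in I\right\},$$
where $[\gamma_i]\in H_1(\Sigma_g,\Z)=\Z^{2g}$.
\end{alphatheorem}

For the trivial representation no $C_i$ is Cayley and $I$ is empty. This proves the conjecture of \cite{BLR} for surface groups.

\begin{corollary}
For every connected real reductive group $G$, the component of the trivial representation in $\fX_g(G)$ has fundamental group $\pi_1(K/DK)^{2g}$.
\end{corollary}

Both theorems are cases of a formula valid without any hypothesis.

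\begin{alphatheorem}\label{thm:general}
For every $G$ and every component $C$, we have $\pi_1(C)\cong\pi_1(B/\Phi)$. Here $B$ is a product of abelian varieties and \'etale covers of symmetric products of the surface, and $\Phi$ is a finite abelian group; both are given in Section \ref{sec:factors}. In particular, $\pi_1(C)$ has a subgroup of finite index which is a product of a free abelian group and closed surface groups.
\end{alphatheorem}

\begin{remark}
{\rm As in \cite{BL}, we compare a normal variety with its Zariski open subsets. We show that $\pi_1(C)$ is a birational invariant, and then find the birational type of the minimum of Hitchin's $\C^*$-action up to fibrations with simply connected fibers. The use of this action goes back to \cite{H1,H2}. Our criterion for a minimum extends that of \cite{BGG} to singular points, and its relation to prehomogeneous vector spaces is in the spirit of \cite{BCGT}. The local model is due to Goldman--Millson and Simpson \cite{GM,S2}, and the loop group arguments adapt those of \cite{KNR,He}. We use the classification of magical triples in \cite{BCGGO}, but no classification of components.}
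\end{remark}

\section{Singularities}\label{sec:sing}

Let $X$ be a Riemann surface structure on $\Sigma_g$, with canonical bundle $\omega$. Let $\fg=\fh\oplus\fm$ be the complexified Cartan decomposition, $\theta$ its involution, and $H$ the complexification of $K$. Fix a nondegenerate $\theta$-invariant and $\bG$-invariant form $\langle\,,\rangle$ on $\fg$ which extends the Killing form of $[\fg,\fg]$.

A $G$-Higgs bundle is a principal $H$-bundle $E$ on $X$ with a section $\varphi$ of $E(\fm)\otimes\omega$. It is {\it semistable} (or {\it polystable}) if the Higgs vector bundle $(E(\fg),\ad\varphi)$ is so and the characters of $\bG$ give line bundles of degree zero. We use the following standard facts \cite{S2,Sc,GGM,GPR}. Semistable $G$-Higgs bundles framed at a base point form a scheme $R$, on which $H\times\C^*$ acts by changing the frame and scaling $\varphi$. The closed $H$-orbits are the polystable ones. There is a quasi-projective good quotient $M=R\quot H$, homeomorphic to $\fX_g(G)$. The Hitchin map is proper, so the fixed locus of $\C^*$ in $M$ is projective and $\lim_{t\to0}t\cdot x$ exists for every $x\in M$.

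For an irreducible variety $Y$, let $\pib(Y)$ be the fundamental group of a smooth projective variety birational to $Y$. We need three properties of fundamental groups.
\begin{enumerate}
\item[(P1)] The inclusion of a dense Zariski open set in a normal variety is surjective on $\pi_1$. A dominant rational map with irreducible general fiber is surjective on $\pib$.
\item[(P2)] If that general fiber is also unirational, the map on $\pib$ is an isomorphism \cite[Theorem 5.2]{Ko}.
\item[(P3)] If a finite group $\Phi$ acts on a smooth projective variety $Y$, then $\pib(Y/\Phi)=\pi_1(Y/\Phi)$ \cite[Theorem 7.8]{Ko}. This is the group of lifts of elements of $\Phi$ to the universal cover of $Y$, modulo the subgroup generated by the lifts with a fixed point \cite{Ar}.
\end{enumerate}

Fix a component $C$ of $M$. We make two reductions, neither of which changes $K$ or the homotopy type of $C$. The group $G$ is the product of a vector group and a group with compact center, and we discard the vector group. Next, suppose that a factor $\fsl(2,\R)$ has Euler number zero on $C$. Its part of $E(\fg)$ is a sum of line bundles of degree zero. Hence scaling its part of $\varphi$ to zero preserves semistability. This retracts $C$ onto a component for the subgroup in which that factor is replaced by $\fso(2)$. So we assume from now on that
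\begin{equation}\label{eq:standing}
\text{$\fm\subset[\fg,\fg]$, and no factor $\fsl(2,\R)$ has Euler number zero on $C$.}
\end{equation}

Let $\tilde x=(E,\varphi)\in R$ be a polystable point over $x\in C$, with stabilizer $Z\subset H$. Let $\fz$ be the space of sections of $E(\fg)$ commuting with $\varphi$. It is the Lie algebra of the centralizer in $\bG$ of the corresponding representation. It is reductive, and $\fz=\fz_h\oplus\fz_m$ under $\theta$, with $\fz_h=\mathrm{Lie}\,Z$. As Higgs bundles, $E(\fg)=(\fz\otimes\cO_X)\oplus\fz^\perp$, and the second summand has no hypercohomology in degrees $0$ and $2$. Put
$$V=\HH^1\big(E(\fh)\to E(\fm)\otimes\omega\big),\qquad V'=\HH^1\big(E(\fm)\to E(\fh)\otimes\omega\big),$$
the differentials being $\ad\varphi$. Serre duality gives a perfect pairing $\beta$ of $V'$ with $V$. It also identifies the obstruction space, which is $\HH^2$ of the first complex, with $\fz_m^*$. Each $\xi\in\fz_m$ acts on $V\oplus V'$ and exchanges the summands. The cone defined by the cup product is
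$$Y=\{v\in V\ :\ Q_\xi(v)=0\text{ for all }\xi\in\fz_m\},\qquad Q_\xi(v)=\beta(\xi v,v).$$

The differential graded Lie algebra controlling deformations of $(E,\varphi)$ is the fixed part of the involution $(-1)^p\theta$ of $\bigoplus A^{p,q}(E(\fg))$. This involution commutes with Simpson's operator $D''$ and anticommutes with $D'$. So the formality quasi-isomorphisms of \cite{S1} restrict to the fixed part, equivariantly for $Z$. As in \cite{GM} and \cite[\S10]{S2}, it follows that a miniversal deformation of $(E,\varphi)$ is formally isomorphic to $(Y,0)$, and that the analytic germ $(M,x)$ is isomorphic to $(Y\quot Z,0)$.

\begin{lemma}\label{lem:rank}
If $W$ is an irreducible component of $\{\xi\in\fz_m\setminus0:\rk Q_\xi=k\}$, then $2\dim W<k$.
\end{lemma}

\begin{proof}
The splitting of $E(\fg)$ gives $V=V_1\oplus V_2$ and $V'=V_1'\oplus V_2'$, with
$$V_1=\fz_h\otimes H^1(\cO_X)\ \oplus\ \fz_m\otimes H^0(\omega).$$
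The spaces $V_1$ and $V_2$ are orthogonal for all $Q_\xi$. Let $\xi\in W$ be general, with semisimple part $s$, and put $o=\dim Z\xi$. Then $\rk(\ad\xi|_\fz)=2o$, so $Q_\xi$ has rank $2go$ on $V_1$. By Riemann--Roch for the eigenbundles of $s$, the rank of $s$ on $V_2\oplus V_2'$ is $(2g-2)\rk(\ad s|_{\fz^\perp})$. As $s$ is semisimple and exchanges the summands, $Q_s$ has half of this rank on $V_2$. Since $s\in\overline{Z\xi}$ by \cite{KR}, we obtain
\begin{equation}\label{eq:rank}
k-2o\ \geq\ (g-1)\big(2o+\rk(\ad s|_{\fz^\perp})\big)\ \geq\ (g-1)\rk(\ad s|_\fg).
\end{equation}

Let $\fa\subset\fz_m$ be a Cartan subspace containing $s$, and let $m$ be the dimension of the image of $W$ in $\fz_m\quot Z^0$. This space is a finite quotient of $\fa$, and each fiber over it has finitely many orbits \cite{KR}. So $\dim W\leq o+m$. Moreover, $m\leq\dim(\fa\cap\fa')$, where $\fa'$ is the center of the centralizer of $s$ in $[\fg,\fg]$. If $s=0$, then $m=0$ and $o>0$, and the first inequality in \eqref{eq:rank} suffices.

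Suppose $s\neq0$, and choose positive roots making its centralizer a standard Levi subalgebra. Then $\dim\fa'$ counts the simple roots outside that subalgebra, while $\frac12\rk(\ad s|_\fg)$ counts all the positive roots outside it. So \eqref{eq:rank} gives $k\geq2o+2m$. Equality requires that $\fa'\subset\fa$ and that $s$ lie in a sum of ideals $\fsl(2,\C)$. One of these ideals then contains a nonzero semisimple element of $\fz_m$. It comes from a factor $\fsl(2,\R)$, whose part $L\oplus L^{-1}$ of $E(\fm)$ has a section with both components nonzero. So $L$ is trivial, contrary to \eqref{eq:standing}.
\end{proof}

\begin{proposition}\label{prop:cone}
The reduced cone $Y$ is irreducible and rational, and it spans $V$.
\end{proposition}

\begin{proof}
Put $n=\dim V$ and $w=\dim\fz_m$, and let $l$ be a linear form on $V$. Spread everything out and reduce to a large finite field $\mathbb{F}_q$ of odd characteristic, with nontrivial additive character $\mathbf{e}$. Then
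$$\sum_{v\in Y(\mathbb{F}_q)}\mathbf{e}(l(v))=q^{-w}\sum_{\xi}\sum_{v\in V(\mathbb{F}_q)}\mathbf{e}\big(Q_\xi(v)+l(v)\big).$$
The inner Gauss sum has absolute value at most $q^{n-\frac12\rk Q_\xi}$. By Lemma \ref{lem:rank}, the terms with $\xi\neq0$ contribute $O(q^{n-w-1/2})$. Taking $l=0$, we find $\#Y(\mathbb{F}_q)\sim q^{n-w}$. Every component of $Y$ has dimension at least $n-w$, so the Lang--Weil estimate shows that $Y$ is irreducible. For $l\neq0$ the term $\xi=0$ vanishes, so $l$ is not identically zero on $Y$.

Let $\fa_0$ be the intersection of $\fz_m$ with the center of $\fz$. It acts faithfully on $\fz^\perp$. Decomposing $V_2$ according to the pairs $\pm\alpha$ of nonzero weights of $\fa_0$, we have $Q_\xi=\sum_\alpha\alpha(\xi)q_\alpha$ for $\xi\in\fa_0$. The $q_\alpha$ are nondegenerate forms in disjoint sets of at least $2g-2$ variables, and the $\alpha$ span $\fa_0^*$. Write $q_\alpha=x_\alpha y_\alpha+q'_\alpha$. Where all $x_\alpha$ are nonzero, these equations are affine-linear of maximal rank in the $y_\alpha$.

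On $V_1\cong\fz_h^g\oplus\fz_m^g$, the form $Q_\xi$ is a fixed nonzero multiple of $\langle\xi,\sum[a_i,b_i]\rangle$. General $a_1,\dots,a_g$ have the same centralizer as $\fz_h$, and this centralizer meets $\fz_m$ in $\fa_0$. So the remaining equations are affine-linear of maximal rank in the $b_i$. Thus a nonempty open subset of $Y$ is rational.
\end{proof}

\begin{theorem}\label{thm:birational}
The normalization of $C$ is irreducible and homeomorphic to $C$, and $\pi_1(C)\cong\pib(C)$.
\end{theorem}

\begin{proof}
An irreducible cone is unibranch at its vertex. Applying this to the cones $Y\quot Z$ gives the first statement.

Let $N$ be a smooth irreducible quasi-projective variety with a $\C^*$-action, such that the fixed locus is projective and all limits at $0$ exist. The open Bia{\l}ynicki-Birula cell $N^+$ is a bundle of affine spaces over a smooth projective variety $N^0$. The composite of the surjections
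$$\pi_1(N^0)=\pi_1(N^+)\to\pi_1(N)\to\pib(N)\to\pi_1(N^0)$$
is the identity. Hence $\pi_1(N)=\pib(N)$.

This applies to an equivariant resolution of $Y\quot Z$, for the scaling action. By Proposition \ref{prop:cone} and (P2), that resolution is simply connected. By scaling, so are the preimages of small conical neighborhoods of the vertex. Now let $\widetilde C\to C$ be an equivariant resolution. Any two resolutions of an analytic space have the same fundamental group. So each point of $C$ has a basis of neighborhoods with simply connected preimages, and every covering of $\widetilde C$ descends to $C$. Therefore $\pi_1(C)=\pi_1(\widetilde C)=\pib(C)$.
\end{proof}

From now on we give $C$ the structure of its normalization.

\section{The minimum}\label{sec:min}

By Sumihiro's theorem, $C$ is covered by finitely many invariant affine open sets. In each of them, the points whose limit at $0$ lies in the same open set form a closed subset. So for one of them, say $U$, all limits lie in $U$. Equivalently, $\cO(U)$ is nonnegatively graded. Let
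$$F=U^{\C^*}=U\quot\C^*.$$
This is a normal irreducible variety, and $U$ deformation retracts onto it.

\begin{lemma}\label{lem:hopf}
If $\pib(F)$ is residually finite, then $\pi_1(C)\cong\pib(F)$.
\end{lemma}

\begin{proof}
By (P1), the inclusion of any smooth dense open subset of $F$ into $C$ is surjective on $\pi_1$. It factors through a resolution of the closure of $F$, which is projective. So $\pib(F)$ surjects onto $\pi_1(C)=\pib(C)$. The general fiber of $U\to F$ is normal and connected, so $\pib(C)$ surjects onto $\pib(F)$. A surjective endomorphism of a finitely generated residually finite group is injective.
\end{proof}

Let $\psi\in\fh$ be a rational multiple of a cocharacter of $H$. Write $\fh_j$ and $\fm_j$ for the eigenspaces of $\ad\psi$, and $H_0$ for its centralizer in $H$, which is connected. A {\it grading} of $(E,\varphi)$ by $\psi$ is a reduction of $E$ to $H_0$ for which $\varphi$ takes values in $\fm_1$. Framed semistable graded Higgs bundles form the fixed scheme $R^\nu$ of a cocharacter $\nu(t)=(t^{-n\psi},t^n)$ of $H\times\C^*$, with $n>0$. The deformation complex is the sum of the complexes
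$$\cD_j:\ E(\fh_j)\longrightarrow E(\fm_{j+1})\otimes\omega,$$
on which $\nu$ has weight $-nj$.

Let $\cK_j$ and $\cQ_j$ be the kernel and cokernel of $\cD_j$, and let $\cQ_j'$ be $\cQ_j$ modulo torsion. Both $\cK_j$ and $(\cQ_j')^*\otimes\omega$ are subbundles of $E(\fg)$ killed by $\ad\varphi$, so they have degree at most zero. As in \cite{BGG}, this gives
\begin{equation}\label{eq:euler}
\chi(\cK_j)\leq-(g-1)\rk\cK_j,\qquad \chi(\cQ'_j)\geq(g-1)\rk\cQ'_j .
\end{equation}
If $\HH^1(\cD_j)=0$, then $\chi(\cK_j)-\chi(\cQ_j)\geq0$, and so $\cD_j$ is an isomorphism. Hence $\HH^1(\cD_j)$ vanishes for all $j>0$ exactly when $\varphi$ takes all its values in
$$\Omega=\{e\in\fm_1\ :\ \ad e:\fh_j\to\fm_{j+1}\text{ is bijective for all }j>0\}.$$

\begin{lemma}\label{lem:grading}
There is a polystable point $\tilde x=(E,\varphi)$ over a point $x\in F$ for which $\fz$ is abelian, and which has a grading with $\varphi$ taking values in $\Omega$.
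\end{lemma}

\begin{proof}
Choose $x\in F$ with $\dim\fz$ minimal, and let $\rho$ be the corresponding representation. The stabilizer $\widehat Z$ of $\tilde x$ in $H\times\C^*$ is reductive. The projection $\kappa:\widehat Z\to\C^*$ is onto, with kernel $Z$, and it is nontrivial on the connected center of $\widehat Z^0$. So twisting $(E,\varphi)$ by a representation $\sigma$ in a maximal compact subgroup of $Z^0$ gives another fixed point, corresponding to $\rho\sigma$. For $\sigma$ near the trivial representation, this point lies in $F$. By semicontinuity $\rho\sigma$ has no invariants in $\fz^\perp$, so its invariants in $\fg$ are $\fz^\sigma$. By minimality, $Z^0$ acts trivially on $\fz$. Then $[\fz,\fz]\subset\fz_h$ is central, and so the reductive algebra $\fz$ is abelian. In particular, $\widehat Z^0$ is a torus.

Let $R_U\subset R$ be the affine open set over $U$, and let $S$ be a Luna slice at $\tilde x$ for $H\times\C^*$ \cite{Lu1}. Then $S$ is miniversal, with tangent space $V$. The ring $\cO(S)^Z$ is obtained from $\cO(R_U)^H$ by base change in degree zero, so its elements of negative degree are nilpotent. Choose eigenfunctions $f_i$ on $S$ for $\widehat Z^0$, vanishing at $\tilde x$, whose differentials form a basis of $V^*$. Let $\lambda_i$ be the corresponding weights of $V$. By Proposition \ref{prop:cone}, the nilradical of $\widehat\cO_{S,\tilde x}\cong\widehat\cO_{Y,0}$ is prime and contains no function with nonzero differential.

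Suppose that $-\kappa$ lies in the convex cone generated by the $\lambda_i$. Then some monomial in the $f_i$ is invariant under $Z^0$ and has negative degree. The product of its translates under $Z/Z^0$ is an element of $\cO(S)^Z$ of negative degree which is not nilpotent. This is a contradiction. By Farkas' lemma, there is therefore a cocharacter $\nu$ of $\widehat Z^0$ which is positive on $\kappa$ and nonnegative on every $\lambda_i$. It defines a grading with $\HH^1(\cD_j)=0$ for all $j>0$.
\end{proof}

We next classify the sets $\Omega$, one simple real factor at a time. For a Hermitian factor, $\fm^\pm$ are the two eigenspaces of the center of $\fh$ on $\fm$, labelled in either order.

Let $0\neq e\in\fm$ belong to an $\fsl_2$-triple $(e,h,f)$ with $h\in\fh$ and $f\in\fm$, and let $\fc$ be the centralizer of the triple. Then $e$ is {\it magical} if $\fc\subset\fh$ and the highest weight vectors of all nontrivial summands of $\fg$ lie in $\fm$. In that case the stabilizer of $e$ in $H$ has Lie algebra $\fc$, and it fixes $h$.

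We use two facts from the classification in \cite{BCGGO}. A Hermitian algebra that is not of tube type has no magical element. Also, $\fc$ is semisimple or zero, with one exception: for $\fso(p,p+1)$, $p\geq2$, and $e$ of Jordan type $(2p-1,1,1)$, we have $\fc=\fso(2,\C)$.

\begin{lemma}\label{lem:lie}
Let $\fg$ be the complexification of a simple real Lie algebra, and suppose that $\Omega$ is nonempty. Then one of the following holds.
\begin{enumerate}
\item[(a)] $\Omega=\{0\}$.
\item[(b)] The real form is Hermitian, and $\Omega\subset\fm^+$.
\item[(c)] $\Omega$ is the $H_0$-orbit of a magical element.
\item[(d)] The real form is $\fso(p,p+1)$ with $p\geq2$, and $\psi$ has eigenvalues $-p,\dots,p$ on $\C^{2p+1}$. The set $\Omega$ consists of the combinations of the simple root vectors in which only the coefficient of the first simple root may vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
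The variety $\Omega$ is affine and has finitely many $H_0$-orbits \cite{Vi}. So it has a unique closed orbit $H_0e$, and the stabilizer of $e$ is reductive. If $e=0$, then $\fh=\fh_0$, which gives (a) or (b). Otherwise, complete $e$ to a triple with $h\in\fh_0$ and $f\in\fm_{-1}$, and put $\psi_0=\psi-h/2\in\fc\cap\fh$.

Call an irreducible $\fsl_2$-submodule of $\fg$ a {\it string} if it is stable under $\theta$ and $\psi$. Then $\fg$ is a sum of strings. A string has a basis of eigenvectors of $\psi$, lying alternately in $\fh$ and $\fm$. The eigenvalues run in steps of one from $a$ at the bottom to $b$ at the top. The definition of $\Omega$ and the Killing form give
\begin{equation}\label{eq:strings}
\text{top in }\fh\Rightarrow b\leq0,\qquad \text{bottom in }\fh\Rightarrow a\geq0,\qquad \text{bottom in }\fm\Rightarrow a\leq1.
\end{equation}
The tops in $\fh_0$ of nontrivial strings span an ideal of nilpotent elements in the Lie algebra of the stabilizer of $e$, so there are none. Hence the first two inequalities are strict for nontrivial strings. In particular, a nontrivial string of odd dimension has both ends in $\fm$. Also, $\psi_0$ is central in $\fc\cap\fh$.

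{\it Suppose that all strings have odd dimension.} An element of $\fc\cap\fm$ sends the top of a nontrivial string to a top lying in $\fh$, hence to zero. The nontrivial strings generate a nonzero $\theta$-stable ideal, so $\fc\cap\fm=0$. The algebra $\fg$ is simple: otherwise $\theta$ exchanges two ideals, and changing the sign of one component of $e$ gives a top in $\fh$. Thus $e$ is magical.

If no string has $a=1$, then $[\fh_0,e]=\fm_1$. The closed orbit is then open, and (c) holds. If some string has $a=1$, then $\psi_0$ is a nonzero central element of $\fc$. So we are in the exceptional case, where
$$\fg=\fso(2p-1,\C)\oplus\fso(2,\C)\oplus(\C^{2p-1}\otimes\C^2).$$
The condition $a=1$ says that $\psi_0$ has eigenvalues $\pm p$ on $\C^2$. Then $H_0$ is a maximal torus, $\fm_1$ is the sum of the simple root spaces, and $e$ involves all simple roots but the first. Since $\Omega$ is open and every orbit in it has $e$ in its closure, (d) holds.

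{\it Suppose that some string has even dimension.} Let $\fg^+$ be the sum of the even-dimensional strings with bottom in $\fh$, so that $a>0$. Let $\fg^-$ be the sum of those with top in $\fh$, and $\fg^0$ the sum of the odd-dimensional strings.

The tensor product of two strings in $\fg^+$ is a sum of odd-dimensional strings. Their bottoms have $\psi$-eigenvalue $a+a'+i$ and $\theta$-eigenvalue $(-1)^i$, with $i\geq0$. For even $i$ this violates the first condition in \eqref{eq:strings}, and for odd $i$ the third. So $\fg^+$ is abelian, and dually so is $\fg^-$. By invariance of the Killing form, $\fg^-\oplus\fg^0\oplus\fg^+$ is a Lie algebra grading.

We claim that all strings in $\fg^\pm$ have dimension two. Let $\ft$ be a Cartan subalgebra of $\fc\cap\fh$. Take a string in $\fg^+$ on which $\ft$ has weight $\lambda$, and a dual string in $\fg^-$ of weight $-\lambda$. Note that $\lambda(\psi_0)=(a+b)/2>0$. Identify both strings with one $\fsl_2$-module $P$, writing $u^\pm$ for the images of $u\in P$. Then $\epsilon(u,v)=\langle u^+,v^-\rangle$ is a symplectic form. The map
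$$\textstyle\bigwedge^2P\to\fg^0,\qquad u\wedge v\mapsto[u^+,v^-]-[v^+,u^-],$$
sends highest weight vectors into $\fh$, so it kills the nontrivial summands. Hence it equals $\epsilon(u,v)c$ for some $c\in\fc\cap\fh$ of weight zero, that is, $c\in\ft$. Pairing with $\ft$ shows that $c$ is dual to $2\lambda$, so $\lambda(c)\neq0$. Since $\fg^+$ is abelian, $[[u^+,v^-],w^+]$ is symmetric in $u$ and $w$. Antisymmetrizing gives
$$\lambda(c)\big(\epsilon(u,v)w+\epsilon(v,w)u+\epsilon(w,u)v\big)=0$$
for all $u,v,w$. This forces $\dim P=2$.

By simplicity of the real form, $\fg^0=[\fg^+,\fg^-]$, so its strings have dimension $1$ or $3$. Let $\zeta$ be the element acting by $\pm1$ on $\fg^\pm$. Then $z=(h+\zeta)/2$ has eigenvalues $0,\pm1$. Moreover $\theta=\exp(\pi i\ad z)$, since this holds on $\fg^\pm$. So the real form is Hermitian, and $\fm^\pm$ are the $\pm1$-eigenspaces of $z$.

It remains to see that $\fm_1\cap\fm^-=0$. The space $\fm^-$ is spanned by bottoms of strings in $\fg^-$, for which $a<0$, and by bottoms of three-dimensional strings. Suppose one of the latter has $a=1$. The odd-dimensional case, applied to an ideal of $\fg^0$, shows that $\fg^0$ has a factor $\fso(5,\C)$. The only parabolic subalgebra of a simple algebra with abelian nilradical and such a Levi factor is in $\fso(7,\C)$, and its nilradical has dimension five. But $\dim\fg^+$ is even. So (b) holds.
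\end{proof}

Write $\fg_i$, $\psi_i$, $\varphi_i$ for the parts of $\fg$, $\psi$, $\varphi$ belonging to the $i$-th simple real factor. In case (d), the associated orthogonal Higgs bundle is a chain
\begin{equation}\label{eq:chain}
N\xrightarrow{\ \mu\ }\omega^{p-1}\to\omega^{p-2}\to\cdots\to\omega^{1-p}\xrightarrow{\ \mu\ }N^{-1},\qquad\mu\in H^0(N^{-1}\omega^p),
\end{equation}
whose unlabelled arrows are nowhere zero.

We now change the grading of $\tilde x$, dropping the central part of $\psi$. In case (a) we replace $\psi_i$ by zero, and in case (b) by the central element of $\fh\cap\fg_i$ which acts by $1$ on $\fm^+$. In case (c), and in case (d) when $\mu$ is identically or nowhere zero, $\varphi_i$ takes its values in one magical orbit. It then determines a section $h$ of $E(\fh)$, and we replace $\psi_i$ by $h/2$. The field $\varphi$ takes values in the new set $\Omega$, and each factor is of one of four types:
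\begin{enumerate}
\item[(I)] $\psi_i=0$ and $\varphi_i=0$.
\item[(II)] The factor is Hermitian, $\psi_i$ is central in $\fh$, and its part of $\fm_1$ is $\fm^+$.
\item[(III)] $\varphi_i$ takes values in the orbit of a magical element, and $\psi_i=h/2$.
\item[(IV)] The factor is given by \eqref{eq:chain}, and $\mu$ is nonzero with $d>0$ zeros.
\end{enumerate}
In type (IV) the general value of $\varphi_i$ is a principal nilpotent, which is magical with $\psi_i=h/2$. Polystability gives $\deg N>0$, so $C_i$ is the Collier component with label $\ell=\deg N=p(2g-2)-d$.

Let $R'$ be the irreducible component of $R_U^\nu$ through $\tilde x$, for the new grading. It is well defined because $R^\nu$ is smooth at $\tilde x$. Indeed, $\fz$ is the Lie algebra of a torus, so the connected group $\widehat Z^0$ acts trivially on it. Hence $\HH^2(\cD_0)=(\fz\cap\fm_{-1})^*=0$.

\begin{proposition}\label{prop:min}
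We have $\pib(F)\cong\pib(R')$. At a general point of $R'$, the section $\varphi$ is transverse to all $H_0$-orbits in $\fm_1$.
\end{proposition}

\begin{proof}
The weights of $\nu$ on $V$ are nonnegative. So the points of a Zariski neighborhood of $\tilde x$ in the slice $S$ have limits under $\nu$, and these limits lie in $R'$. That neighborhood dominates $U$. Hence $R'\quot H_0\to F$ is dominant.

By Luna's criterion \cite{Lu2}, a point of $R'$ has closed $H_0$-orbit exactly when it is polystable. Consider the open set of $R'$ on which $\varphi_i$ is generically in the open orbit for all factors of types (III) and (IV). It contains the closed orbit of $\tilde x$, and hence the preimage of a dense open subset of $R'\quot H_0$. On this set $\varphi$ determines the grading. So $R'\quot H_0\to F$ is generically injective, and therefore birational.

Likewise, $R'$ is smooth over a dense open subset of $R'\quot H_0$. By the slice theorem on the principal stratum \cite{Lu1}, a general fiber of $R'\to R'\quot H_0$ is a vector bundle over an $H_0$-orbit. Now (P2) gives the first statement.

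Let $O$ be the orbit containing the value of a general $\varphi$ at a general point $y\in X$. The fiber of $\cQ_0$ at $y$ is the normal space to $O$, and deformations of $\varphi$ map to zero in it. But the maps $\HH^1(\cD_0)\to H^0(\cQ_0)\to H^0(\cQ_0')$ are surjective. So $H^0(\cQ_0')=0$, and \eqref{eq:euler} shows that $\cQ_0$ is torsion. Consequently $\HH^1(\cD_0)$ surjects onto every fiber of $\cQ_0$. The universal section over an open subset of $R'$ is thus transverse to all orbits, and by generic smoothness so is a general member.
\end{proof}

We recall the orbits in type (II); see \cite{BGR}. They are classified by a rank between $0$ and $r$. Outside tube type, the complement of the open orbit has codimension at least two, so a general $\varphi_i$ avoids it. In tube type, that complement is the zero set of an irreducible semi-invariant polynomial $\det$ of degree $r$, whose character gives $\pm\tau$. It is a submersion on the set of elements of rank at least $r-1$. A general $\varphi_i$ takes values in that set, and $\det\varphi_i$ has simple zeros. Since $E(\fm^+)$ is invariant under $\ad\varphi$, it has degree at most zero. So the number of zeros is $d=d(C_i)$.

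If $d=0$, a general $\varphi_i$ is everywhere magical, and we count the factor as type (III). In types (III) and (IV), $C_i$ is a Cayley component, by the construction in \cite{BCGGO}.

\section{Simple factors}\label{sec:factors}

Let $T$ be the connected center of $\bG$, and $\bG_i$ the simply connected complex group with Lie algebra $\fg_i$. Let $H_i\subset\bG_i$ be the connected subgroup with Lie algebra $\fh_0\cap\fg_i$. There is an isogeny
$$1\to\Delta\to T\times\textstyle\prod_iH_i\to H_0\to1,$$
with $\Delta$ central in $T\times\prod\bG_i$. Fix a general point $(E^0,\varphi^0)$ of $R'$. Since $H_0$ acts on $H_i$ by conjugation, there is a group scheme $E^0(H_i)$ over $X$.

An {\it $i$-pair} is a torsor under $E^0(H_i)$, with a section $\varphi_i$ of the corresponding twist of $E^0(\fm_1\cap\fg_i)\otimes\omega$. We require that $\varphi_i$ lie generically in the open orbit, and that it take values only in the orbits met by $\varphi_i^0$. No stability condition is imposed. The cokernel of the deformation complex is torsion, so the stack of $i$-pairs is smooth. Let $\cF_i$ be its connected component containing the trivial torsor with the section $\varphi_i^0$. A dense open substack of $\cF_i$ is a gerbe over a variety, and by a {\it model} of $\cF_i$ we mean a smooth projective variety birational to that one.

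Let $B_0$ be the abelian variety of $T$-bundles of degree zero. A $T$-bundle and a collection of $i$-pairs induce a graded $G$-Higgs bundle. This morphism of stacks is \'etale, and its nonempty fibers on isomorphism classes are the orbits of $H^1(X,\Delta)$. Define
$$\Phi=\{\sigma\in H^1(X,\Delta)\ :\ \sigma\text{ preserves every }\cF_i\}.$$
Choose $\Phi$-equivariant models $F_i$ of the $\cF_i$. Then $(B_0\times\prod F_i)/\Phi$ is birational to the space of general $H_0$-orbits in $R'$. By Proposition \ref{prop:min}, (P2) and (P3),
\begin{equation}\label{eq:product}
\pib(F)\cong\pi_1\big((B_0\times\textstyle\prod_iF_i)/\Phi\big).
\end{equation}

\begin{lemma}\label{lem:loop}
Let $\cJ$ be a smooth affine group scheme over $X$ which, over a dense open set, is \'etale locally constant with fiber $J$. Let $\Bun_\cJ$ be the stack of $\cJ$-torsors.
\begin{enumerate}
\item If $\mathrm{Lie}\,J$ is spanned by nilpotent elements, each component of $\Bun_\cJ$ is dominated by an affine space.
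\item If $J$ is connected and simply connected, $\Bun_\cJ$ is connected.
\item Suppose that $\cJ$ is the special orthogonal group scheme of a line bundle valued quadratic form of rank $n\geq3$, whose discriminant has a nonempty reduced divisor $D$. Then $\Bun_\cJ$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $P$ be a torsor, and $z$ a local coordinate at a general point $y$. As $X\setminus y$ is affine, $H^1(X,\ad P)$ is a quotient of $\mathrm{Lie}\,J\otimes\C((z))$. So it is spanned by finitely many elements $z^{-m_k}n_k$ with $n_k$ nilpotent. Regluing $P$ at $y$ by $\prod_k\exp(t_kz^{-m_k}n_k)$ gives a morphism from an affine space to the smooth stack $\Bun_\cJ$. It is smooth at the origin.

(2) By Steinberg's theorem \cite{St}, a torsor under a connected linear group over $\C(X)$ is trivial. So every $\cJ$-torsor arises from the trivial one by regluing at finitely many points $y$, with elements $g_y\in\cJ(\C((z)))$. Over $\C((z))$, the group $\cJ$ is an extension of a quasi-split simply connected semisimple group by a unipotent group. Its points are therefore generated by unipotent elements. Writing each $g_y$ as a product of elements $\exp(n_k)$, and replacing these by $\exp(tn_k)$, joins the torsor to the trivial one.

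(3) The same argument applies once all $g_y$ lift to the spin group, that is, once their spinor norms have even valuation. These valuations define a divisor modulo $2$. We may multiply all $g_y$ by one element of $\cJ(\C(X))$. The form is isotropic by Tsen's theorem, so the spinor norm of that element is arbitrary. Thus only the class of the divisor in $\Pic(X)/2\Pic(X)=\Z/2$ matters. We may also multiply $g_y$ by an element of $\cJ(\C[[z]])$. At a point of $D$ the form is $zx_1^2+x_2^2+\dots+x_n^2$, and $\mathrm{diag}(-1,-1,1,\dots,1)$ has spinor norm $z$. So the class can be made zero.
\end{proof}

A {\it Kummer variety} is the quotient of a torsor under an abelian variety by an involution with linear part $-1$. Its $\pib$ is trivial by (P3). Take a fixed point of the involution as origin. Translation by a point $a$ of order two fixes the images of the solutions of $2v=a$, which are smooth points. It therefore has a fixed point on every equivariant smooth projective model \cite[Appendix]{RY}. An automorphism of a smooth projective unirational variety also has a fixed point, by the holomorphic Lefschetz formula.

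For $d>0$, let $\widetilde{\Sym}{}^dX$ be the pullback, under an Abel--Jacobi map of $\Sym^dX$, of multiplication by two on $\Pic^0(X)$. It is connected, since the Abel--Jacobi map is surjective on $\pi_1$.

In type (III) with $\fc=\fso(2,\C)$, the stabilizer of $e$ in $\SO(p,\C)\times\SO(p+1,\C)$ is $\SO(2,\C)$ for odd $p$, and $\mathrm{O}(2,\C)$ for even $p$. So $(E^0,\varphi^0)$ defines an orthogonal bundle of rank two, with classes $w_1,w_2$, and $C_i$ is a Collier component. If $w_1=0$, this bundle is $N\oplus N^{-1}$. Then $\deg N=0$ by semistability, so $\ell=0$ and $w_2=0$.

Define $B_i$ by the following table.
\begin{center}
\begin{tabular}{l|l}
factor&$B_i$\\ \hline
(I), not Hermitian&a point\\
(I), Hermitian; or (II), not of tube type&$\Pic^0(X)$\\
(II) of tube type; or (IV)&$\widetilde{\Sym}{}^dX$\\
(III), $\fc$ semisimple or zero&a point\\
(III), $\fc=\fso(2,\C)$, $p$ odd&$\Pic^0(X)$\\
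(III), $\fc=\fso(2,\C)$, $p$ even, $w_2=0$&a point\\
(III), $\fc=\fso(2,\C)$, $p$ even, $w_2\neq0$&the Prym variety of $w_1$
\end{tabular}
\end{center}
The group $\Phi$ acts on each $B_i$ by tensoring line bundles, through the descriptions in the next proof. On a Prym variety it acts by affine maps with linear part $\pm1$. On every other factor, including $B_0$, each element acts freely or trivially.

\begin{proposition}\label{prop:factors}
For a suitable model $F_i$, there is a $\Phi$-equivariant morphism $q:F_i\to B_i$ which induces an isomorphism on $\pi_1$. If $\sigma\in\Phi$ fixes $b\in B_i$, then it fixes a point of $q^{-1}(b)$. In types {\rm(I)} and {\rm(II)}, all of $H^1(X,\Delta)$ preserves $\cF_i$.
\end{proposition}

\begin{proof}
{\it Type {\rm(I)}, not Hermitian, and type {\rm(III)} with $\fc$ semisimple or zero.} Here $\cF_i$ is a component of $\Bun_\cJ$, where $\cJ$ is the stabilizer of $\varphi_i^0$ and $\mathrm{Lie}\,J$ is semisimple or zero. So $F_i$ is unirational by Lemma \ref{lem:loop}, which gives the first two assertions. In type (I), the components are distinguished by the topological type of the bundle for the adjoint group of $H_i$, and $H^1(X,\Delta)$ does not change it.

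{\it Type {\rm(IV)}.} The group $H_i$ is a torus. The common kernel of the simple roots other than the first is $\Spin(2,\C)\cong\C^*$, on which the first root is a squaring map. So a point of $\cF_i$ is a line bundle $L$ of degree zero with a nonzero section of $L^2\otimes N^{-1}\omega^p$. We take $F_i=B_i$.

{\it Type {\rm(III)} with $\fc=\fso(2,\C)$.} For odd $p$, the stabilizer of $e$ in $H_i$ is $\Spin(2,\C)$, and we take $F_i=\Pic^0(X)$. For even $p$, it is an extension of $\Z/2$ by $\C^*$, acting by inversion. Let $X'\to X$ be the double cover given by $w_1$, with involution $\iota$. The $i$-pairs with this double cover are the line bundles $L$ on $X'$ with a prescribed norm, taken modulo $\iota$, and $\deg L\equiv w_2\pmod 2$.

If $w_1=0$, our component is the Kummer variety of $\Pic^0(X)$, because $\deg N=0$. If $w_1\neq0$, a fiber of the norm map consists of two torsors under the Prym variety. The involution $\iota$ preserves each of them when $\deg L$ is even, and exchanges them when it is odd \cite{Mu}. So we get a Kummer variety for $w_2=0$, and $F_i=B_i$ for $w_2\neq0$. On the Kummer varieties $\Phi$ acts through translations of order at most two, so the fixed points exist.

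{\it Type {\rm(I)}, Hermitian, and type {\rm(II)}.} Now $H_i$ is a Levi subgroup of $\bG_i$. Its derived group $DH_i$ is simply connected, and is the kernel of a character $\varpi$. In tube type, the character of $\det$ is $\varpi^2$. Consider all $i$-pairs whose line bundle $L$ associated with $\varpi$ has degree zero. Send such a pair to $L$, together with the divisor of $\det\varphi_i$ if the factor is of type (II) and of tube type. This defines a morphism $q$ to $B_i$.

In tube type, $DH_i$ is transitive on each fiber of $\det$ on the set of elements of rank at least $r-1$. The general stabilizer $J$ is
$$\SL(n,\C),\quad\Sp(2n,\C),\quad\Spin(n-1,\C),\quad F_4,\quad\SO(n,\C)$$
for $\mathfrak{su}(n,n)$, $\fso^*(4n)$, $\fso(2,n)$ with $n\geq4$, $\mathfrak{e}_{7(-25)}$, and $\fsp(2n,\R)$, respectively. Outside tube type, the open orbit in $\fm^+$ has complement of codimension at least two. So it has no nonconstant units and is $2$-connected. It follows that $DH_i$ is transitive on it, with connected and simply connected stabilizer $J$. In type (I) put $J=DH_i$.

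This transitivity has two consequences. First, the relative deformation complex of $q$ has torsion cokernel, so $q$ is smooth. Second, two pairs with the same $L$, and the same $\det\varphi_i$ where this is defined, are \'etale locally related by $DH_i$. So a nonempty fiber of $q$ is the image of $\Bun_\cJ$, where $\cJ$ is the smooth group scheme stabilizing one such $\varphi_i$ in $DH_i$.

Leave aside $\fsp(4,\R)$ in type (II). By Lemma \ref{lem:loop}, the general fiber of $q$ is irreducible and unirational. Each component of the stack has open image in $B_i$, so the stack is connected and equals $\cF_i$. In particular, $H^1(X,\Delta)$ preserves $\cF_i$. Choose a model on which $q$ is a morphism; by (P2) it is an isomorphism on $\pi_1$. If $\sigma$ fixes a point of $B_i$, it acts trivially on $B_i$. It then has a fixed point in the general fiber, and by properness in every fiber.

For $\fsp(4,\R)$ in type (II) we use spectral curves, as in \cite{GO}. Here $H_i=\GL(2,\C)$. A pair is a rank two bundle $W$ with a nowhere vanishing section of
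$$\Sym^2W\otimes L_0=\mathrm{End}_0(W)\otimes\det W\otimes L_0,$$
where $L_0$ is a fixed line bundle. A point of $B_i$ prescribes $\det W$ and a reduced spectral double cover $X'\to X$. By \cite{BNR}, the fiber of $q$ consists of the line bundles on $X'$ with prescribed norm, modulo the covering involution. The norm map is onto, so $q$ is surjective. A general $X'$ is smooth and ramified, so the fibers of its norm map are connected. Hence the general fiber of $q$ is a Kummer variety, on which $H^1(X,\Delta)$ acts through translations of order at most two. Connectedness and the assertion on fixed points follow as before.

Since $\cF_i\to B_i$ is smooth and surjective, it has \'etale local sections near every point, and these can be chosen to meet any dense open substack. They give rational local sections of the proper morphism $F_i\to B_i$, which extend in codimension one. So, outside a subset of codimension two, every fiber of $F_i\to B_i$ has a point where this morphism is smooth. By \cite[Lemma 1.5]{No}, $\pi_1(F_i)\to\pi_1(B_i)$ is then surjective, with kernel generated by the fundamental group of a general fiber. That group is trivial.
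\end{proof}

\section{Fundamental groups}\label{sec:proofs}

Put $B=B_0\times\prod_iB_i$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Proposition \ref{prop:factors}, the universal cover of $B_0\times\prod F_i$ is the pullback of that of $B$. The two groups of lifts of $\Phi$ are thus the same, and a lift has a fixed point on one cover exactly when it has one on the other. By (P3) and \eqref{eq:product}, we have $\pib(F)\cong\pi_1(B/\Phi)$.

Write $B=B'\times B''$, where $B'$ is the product of the Prym factors. A lift with a fixed point acts trivially on the universal cover of $B''$. So the image of $\pi_1(B)$ in $\pi_1(B/\Phi)$, which has finite index, is the product of $\pi_1(B'')$ and a quotient of the lattice $\pi_1(B')$. Hence $\pi_1(B/\Phi)$ is virtually a product of a free abelian group and closed surface groups. It is therefore residually finite, and Lemma \ref{lem:hopf} completes the proof.
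\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reductive}]
The reductions leading to \eqref{eq:standing} change neither $K$ nor $I$. All factors are of type (I) or (II), so $H_0=H$ and $\Phi=H^1(X,\Delta)$. The quotient by $\Phi$ of the product of $B_0$ with one copy of $\Pic^0(X)$ for each Hermitian factor is the abelian variety $A$ of $H/DH$-bundles of degree zero. Its fundamental group is $\pi_1(K/DK)^{2g}$. Thus
$$B/\Phi=A\times_{\prod\Pic^{d_i}(X)}\textstyle\prod\Sym^{d_i}X,$$
where the products run over the factors of type (II) and of tube type, and $d_i=d(C_i)$. The map $A\to\prod\Pic^{d_i}(X)$ is a translate of the surjective homomorphism given by the $\pm\tau_i$. It is a fiber bundle over an aspherical base, so the fundamental group of the fiber product is the fiber product of the fundamental groups.

The Abel--Jacobi map is an isomorphism on $\pi_1$ for $d_i\geq2$, and is the abelianization for $d_i=1$. Factors of tube type and of type (I) have $\tau=0$, so they are not in $I$. This gives the stated group. The signs are immaterial, because $\pi_1\Sigma_g$ has an automorphism inducing $-1$ on homology.
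\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Suppose that $C$ is not a Collier component. If $G$ is not Hermitian, or is of tube type with $d(C)=0$, the table shows that $B$ is a point. In the other cases $C$ is not a Cayley component, and Theorem \ref{thm:reductive} applies with $\pi_1(K/DK)=\Z$. It gives $\Z^{2g}$ unless $d(C)=1$. The image of $\tau$ contains $2\Z$, since $\det$ has character $\varpi^2$. If $d(C)=1$, it also contains the odd number $\tau(C)$. Then $\tau$ is an isomorphism, and $\pi_1(C)\cong\pi_1\Sigma_g$.

Now let $C$ be a Collier component. The group $G$ is $\SO_0(p,p+1)$ or its spin cover, and the obstruction to lifting to the latter is $\ell\bmod 2$ or $w_2$. If $\ell=p(2g-2)$, we have a Hitchin component, which is contractible. If $0<\ell<p(2g-2)$, the type is (IV) with $d=p(2g-2)-\ell$. Then $B/\Phi$ is $\Sym^dX$ for $\SO_0(p,p+1)$. For the spin group it is $\widetilde{\Sym}{}^dX$ with $d$ even, whose fundamental group is $\Z^{2g}$. If $\ell=0$ and $p$ is odd, $B/\Phi$ is isogenous to $\Pic^0(X)$.

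In the remaining cases $p$ is even. If $w_2=0$, then $B$ is a point. If $w_2\neq0$, then $G=\SO_0(p,p+1)$, and $B/\Phi$ is a component of the moduli space of $\mathrm{O}(2,\C)$-bundles. It is a component of the kernel of the norm map modulo inversion, so it is a Kummer variety and is simply connected.
\end{proof}

\begin{remark}
{\rm The Prym factors do contribute when $G$ is not simple. Take $G=(\Sp(4,\R)\times\SL(2,\R))/\pm1$. Let $C$ lie over a Collier component with $w_1,w_2\neq0$, and over a component of odd Euler number and defect $d$. Then $\Phi=H^1(X,\Z/2)$ acts freely on $B$, and there is an exact sequence
$$1\to\Z^{2g-2}\to\pi_1(C)\to\pi_1(\Sym^d\Sigma_g)\to1.$$
The last term is the fundamental group of the corresponding component for the adjoint group. So a central isogeny of real groups can kill an infinite subgroup of the fundamental group of the character variety.}
\end{remark}

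\end{document}
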